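\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Mt}{\mathcal{M}}
\newcommand{\Nt}{\mathcal{N}}
\newcommand{\Pt}{\mathcal{P}}
\newcommand{\Ut}{\mathcal{U}}
\newcommand{\SL}{\mathscr{L}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Lip}{Lip}
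\DeclareMathOperator{\sgn}{sgn}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}

\begin{document}

\title[Nonuniqueness of the uniform structure of $L_p$]{Lipschitz flows on function spaces, and nonuniqueness of the uniform structure of $L_p$ for $0<p<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Lebesgue space $L_p$ is not determined by its uniform structure for any $0<p<1$. In fact, although it carries no nonzero continuous linear functional, $L_p$ is uniformly homeomorphic to $L_p\oplus\RR$, and to $L_p\oplus\YY$ for every complemented subspace $\YY$ of $L_1$. Its uniform class therefore contains infinitely many mutually nonisomorphic $p$-Banach spaces. The homeomorphisms are bi-Lipschitz for the natural invariant metrics. We obtain them by combining the device of Albiac and Ansorena of encoding real weights as lengths of intervals, inside an enlarged space $L_p(\XX)$, with Pitman's reflection of a path along its records. In the opposite direction, we show that a Banach space can be absorbed in this way only if it is an $\SL_1$-space.
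\end{abstract}

\maketitle

\section{Introduction}\label{sect:Intro}\noindent
A quasi-Banach space $\XX$ is said to be \emph{determined by its uniform structure} if every quasi-Banach space uniformly homeomorphic to $\XX$ is linearly isomorphic to it. Deciding which classical spaces have this property is one of the oldest programs in nonlinear functional analysis (see \cite[Chapter 10]{BL}). Within the class of Banach spaces, Enflo \cite{Enflo} proved that Hilbert spaces have it, and Johnson, Lindenstrauss and Schechtman \cite{JLS} did the same for $\ell_p$, $1<p<\infty$. Separable Banach spaces without it have been known since the work of Ribe \cite{Ribe}, and a recent preprint \cite{OpenAI} gives nonisomorphic separable Banach spaces that are even Lipschitz isomorphic. These counterexamples are spaces built for the purpose.

Much less is known when local convexity is dropped, even for the most familiar example, the space $L_p=L_p(0,1)$ with $0<p<1$. Its uniformity is given by the invariant metric
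\[
d_p(f,g)=\int_0^1\abs{f-g}^p .
\]
The usual way of extracting linear information from a uniform homeomorphism is to pass to a Lipschitz map between ultrapowers and to differentiate it. Here this fails at the outset, since $t\mapsto\chi_{(0,t)}$ is a geodesic for $d_p$ whose derivative vanishes everywhere. As far as we know, the nonlocally convex case of the uniqueness problem for Lebesgue spaces has remained open.

\begin{question}\label{qt:Unique}
Let $0<p<1$. Is $L_p$ determined by its uniform structure?
\end{question}

The closest earlier results are the following. Weston \cite{Weston} showed that $L_p$ and $\ell_q$ are not uniformly homeomorphic for $0<p,q\le 1$. Albiac \cite{Albiac} studied the metric spaces $(L_p,d_p)$ and proved, among other things, that they are not uniformly homeomorphic to $L_0$. Albiac and Kalton \cite{AK} used Lipschitz-free $p$-spaces to construct separable $p$-Banach spaces that are Lipschitz isomorphic but not isomorphic. Their examples say nothing about $L_p$ itself.

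We answer Question~\ref{qt:Unique} in the negative for every $0<p<1$. By Theorem~\ref{thm:Main}, the mutually nonisomorphic spaces
\[
L_p,\qquad L_p\oplus\RR^n \quad(n\in\NN),\qquad L_p\oplus\ell_1,\qquad L_p\oplus L_1
\]
are all uniformly homeomorphic. The argument has two ingredients.

\begin{itemize}[leftmargin=*]
\item\textbf{Lengths in place of coefficients, in an enlarged space.}
To extend Lipschitz maps with values in a $p$-Banach space $\XX$, Albiac and Ansorena \cite[Lemma 2.3 and Theorem 2.4]{AA} replace a convex combination $\sum_j a_jx_j$ with a step function in $L_p(\XX)$ that takes the value $x_j$ on an interval of length $a_j$. The gain is that changing a coefficient by $h$ costs $\abs{h}^p$, whereas moving an endpoint by $h$ costs only $\abs{h}$. We use their idea to build bijections instead of extensions. We store a real parameter in a function of $L_p$ as the position of an endpoint, and this splits off a copy of the real line. We then enlarge $L_p$ to $L_p(L_p)$, which leaves the space unchanged and turns the line into $L_1$.

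\item\textbf{Reflection along records.}
Overwriting a function on an interval destroys information, so the endpoint has to move in a reversible way. We only change signs, and we do so on the set where a path attached to the function breaks records. This is the transformation of Pitman \cite{Pitman}, in the one-parameter form used for continuous versions \cite{BBO} of Littelmann's root operators \cite{Littelmann}. Its discrete counterpart is the symmetric chain decomposition of the Boolean cube \cite{BTK}. Benjamini, Cohen and Shinkar \cite{BCS} discovered that this decomposition is stable for the Hamming metric and used it to construct bi-Lipschitz bijections. Proposition~\ref{prop:Reflection} is a continuous relative of their observation.
\end{itemize}

Once it is known that $L_p$ absorbs some Banach spaces, a second problem arises.

\begin{question}\label{qt:Which}
Let $0<p<1$. What is the local structure of a Banach space $\YY$ such that $L_p\oplus\YY$ is uniformly homeomorphic to $L_p$? Can $\YY$ be $\ell_2$?
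\end{question}

Embeddings alone cannot exclude $\ell_2$, which is isomorphic to a subspace of $L_p$. We show in Theorem~\ref{thm:Retract} that $\YY$ must be an $\SL_1$-space. Thus, as regards local structure, our examples of absorbed spaces are the only ones. The proof uses the idea from \cite{AA} once more, together with a known linearization theorem.

\begin{itemize}[leftmargin=*]
\item\textbf{Factorization through $L_1$-spaces.}
After adding two auxiliary variables, we can expand functions in dyadic digits, and round real digits to integers, by means of Lipschitz maps. This factors finite sets of simple functions in $(L_p,d_p)$ through $L_1$-spaces, with uniform constants. A theorem of Johnson, Maurey and Schechtman \cite{JMS} then produces linear factorizations.
\end{itemize}

We do not decide whether $L_p$ and $L_q$ are uniformly homeomorphic for $0<p<q\le1$, nor whether $L_p$ is determined by the Lipschitz structure of its quasi-norm (see Remark~\ref{rmk:Limits}).

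The paper is arranged as follows. Section~\ref{sect:Paths} contains the estimates on paths. In Section~\ref{sect:Absorption} we turn them into a flow on $L_p$, and on more general Orlicz spaces, and we settle Question~\ref{qt:Unique}. Section~\ref{sect:Retracts} deals with Question~\ref{qt:Which}.

\subsection*{Terminology}
All vector spaces are real. We write $\Mt\approx\Nt$ if there is a bi-Lipschitz bijection between the metric spaces $\Mt$ and $\Nt$. A product of metric spaces carries the sum of the metrics, and a Banach space carries the metric of its norm. An \emph{$L_1$-space} is a Banach space isometric to $L_1(\mu)$ for some measure $\mu$.

If $(\Mt,d)$ is a separable metric space, $L_1(\Mt)$ is the set of all classes of Borel maps $f\colon(0,1)\to\Mt$ such that $d(f(\cdot),x)$ is integrable for some, hence every, $x\in\Mt$. Its metric is $\int_0^1d(f(s),g(s))\,ds$. Thus the space $L_p(\XX)$ over a separable $p$-Banach space $\XX$ is $L_1(\Mt)$ for $\Mt=(\XX,\norm{\cdot}^p)$. Composing pointwise with a bi-Lipschitz bijection, we see that
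\begin{equation}\label{eq:Functor}
\Mt\approx\Nt_1\times\Nt_2\quad\Longrightarrow\quad L_1(\Mt)\approx L_1(\Nt_1)\times L_1(\Nt_2).
\end{equation}

We use three standard facts about a locally absolutely continuous function $h\colon(0,1)\to\RR$. First, $h'=0$ a.e.\ on each level set of $h$. Second, $\abs{h}'=\sgn(h)h'$ a.e. Third, if $h$ is nondecreasing and onto $\RR$, then
\begin{equation}\label{eq:Change}
\int_0^1\chi_B(h(x))\,h'(x)\,dx=\abs{B}
\end{equation}
for every Borel set $B\subset\RR$, where $\abs{B}$ is the Lebesgue measure of $B$.

\section{Reflections of paths along their records}\label{sect:Paths}\noindent
We begin by attaching to each path a clock that runs only while the path is at a record, as seen from the left or from the right.

\begin{definition}
Let $\Pt$ be the set of all locally absolutely continuous functions $F\colon(0,1)\to\RR$ that tend to $-\infty$ at both endpoints and satisfy $\max F=0$. For $F\in\Pt$ and $x\in(0,1)$ put
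\[
F_{\ell}(x)=\sup_{y\le x}F(y),\qquad F_{r}(x)=\sup_{y\ge x}F(y).
\]
Then define
\[
u_F=F_\ell-F_r,\qquad H_F=F+\abs{u_F},\qquad R_F=\{x\colon H_F(x)=0\}.
\]
We call $u_F$ the \emph{clock} of $F$, and $R_F$ its \emph{record set}.
\end{definition}

Say that a pair $(H,u)$ of locally absolutely continuous functions on $(0,1)$ is \emph{admissible} if $H\le0$, $u$ is nondecreasing and onto $\RR$, and $u$ is locally constant on the open set $\{H<0\}$. Our first lemma is a two-sided form of Skorokhod's reflection lemma \cite{Skorokhod}.

\begin{lemma}\label{lem:Pairs}
The map $F\mapsto(H_F,u_F)$ is a bijection from $\Pt$ onto the set of admissible pairs. Its inverse is $(H,u)\mapsto H-\abs{u}$.
\end{lemma}

\begin{proof}
Let $F\in\Pt$. If $x<y$, both $F_\ell(y)-F_\ell(x)$ and $F_r(x)-F_r(y)$ lie between $0$ and $\int_x^y\abs{F'}$. Hence $F_\ell$, $F_r$, $u_F$ and $H_F$ are locally absolutely continuous, and $u_F$ is nondecreasing. Near $0$ the function $F_r$ vanishes and $F_\ell$ tends to $-\infty$. Near $1$ their roles are reversed. So $u_F$ is onto $\RR$.

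Since $\max\{F_\ell,F_r\}=0$, we have $\min\{F_\ell,F_r\}=-\abs{u_F}$. Therefore
\[
H_F=F-\min\{F_\ell,F_r\}\le0 .
\]
By continuity, $F_\ell$ is locally constant on $\{F<F_\ell\}$, and $F_r$ is locally constant on $\{F<F_r\}$. Both sets contain $\{H_F<0\}$. Thus $(H_F,u_F)$ is admissible, and $F=H_F-\abs{u_F}$ by definition.

Conversely, let $(H,u)$ be admissible and put $F=H-\abs{u}$. For each $c\in\RR$, the set $u^{-1}(c)$ is a nonempty compact interval, possibly a point. The function $u$ is not constant on any neighborhood of either of its endpoints. At those endpoints, then, $H=0$ and $F=-\abs{c}$. As $F\le-\abs{u}$ everywhere, it follows that $F\in\Pt$.

Fix $x\in(0,1)$ and set $c=\min\{u(x),0\}$. For $y\le x$ we have $F(y)\le-\abs{u(y)}\le c$. Equality holds when $y$ is the left endpoint of $u^{-1}(c)$, and that point does not exceed $x$. Hence $F_\ell=\min\{u,0\}$. By symmetry, $F_r=-\max\{u,0\}$. We conclude that $u_F=u$ and $H_F=H$.
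\end{proof}

The next estimate is a version of the Lipschitz property of the play operator, familiar in the theory of hysteresis (see \cite{BS}). We include the proof.

\begin{lemma}\label{lem:Clock}
Let $F$, $G\in\Pt$ be such that $\delta:=\int_0^1\abs{F'-G'}<\infty$. Then
\[
\sup_{0<x<1}\abs{u_F(x)-u_G(x)}\le\delta
\quad\text{and}\quad
\int_0^1\abs{u_F'-u_G'}\le2\delta .
\]
\end{lemma}

\begin{proof}
Set $h=F'-G'$ and
\[
\Delta=(F_\ell-F)-(G_\ell-G),\qquad \Gamma=(F_r-F)-(G_r-G).
\]
We have $F_\ell(x)-F(x)=\sup_{y\le x}\bigl(-\int_y^xF'\bigr)$ and $F_r(x)-F(x)=\sup_{y\ge x}\int_x^yF'$, and likewise for $G$. Consequently,
\begin{equation}\label{eq:Delta}
\abs{\Delta(x)}\le\int_0^x\abs{h},\qquad \abs{\Gamma(x)}\le\int_x^1\abs{h}.
\end{equation}
Since $u_F-u_G=\Delta-\Gamma$, the first inequality follows.

Put $w=F_\ell'-G_\ell'$, so that $\Delta'=w-h$. We claim that
\begin{equation}\label{eq:Pointwise}
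\abs{w}\le\abs{h}-\abs{\Delta}'\quad\text{a.e.}
\end{equation}
On $\{\Delta>0\}$ we have $F<F_\ell$. Hence, almost everywhere on this set, $F_\ell'=0$ and $w\le0$, so that $\abs{w}=-h-\Delta'=-h-\abs{\Delta}'$. In the same way, almost everywhere on $\{\Delta<0\}$ we have $w\ge0$ and $\abs{w}=h-\abs{\Delta}'$. Almost everywhere on $\{\Delta=0\}$ we have $\Delta'=\abs{\Delta}'=0$ and $w=h$. This proves the claim.

For $0<s<t<1$, \eqref{eq:Pointwise} and \eqref{eq:Delta} give
\[
\int_s^t\abs{w}\le\int_s^t\abs{h}+\abs{\Delta(s)}\le\delta .
\]
So $\int_0^1\abs{F_\ell'-G_\ell'}\le\delta$. The change of variable $x\mapsto1-x$ yields the same bound for $F_r'-G_r'$, and adding the two bounds completes the proof.
\end{proof}

For $a\in\RR$, let $I_a$ be the closed interval with endpoints $0$ and $a$. Given $F\in\Pt$, we define
\[
S_aF=H_F-\abs{u_F-a},\qquad E(F,a)=R_F\cap u_F^{-1}(I_a).
\]
The set $E(F,a)$ plays the part of an interval of length $\abs{a}$, measured with the clock of $F$.

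\begin{proposition}\label{prop:Reflection}
Let $F$, $G\in\Pt$ and $a$, $b\in\RR$.
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=iii]
\item\label{it:Group} $S_aF\in\Pt$, $S_0F=F$, and $S_b(S_aF)=S_{a+b}F$.
\item\label{it:Sign} $(S_aF)'=(1-2\chi_{E(F,a)})F'$ a.e.
\item\label{it:Mass} $\int_{E(F,a)}\abs{F'}=\abs{a}$ and $\int_0^1\bigl((S_aF)'-F'\bigr)=2a$.
\item\label{it:Stable} $\int_{E(F,a)\triangle E(G,a)}\abs{F'}\le7\int_0^1\abs{F'-G'}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $u=u_F$ and $E=E(F,a)$. The pair $(H_F,u-a)$ is admissible. By Lemma~\ref{lem:Pairs}, $S_aF$ belongs to $\Pt$ and this is the pair associated with it. That gives \ref{it:Group}.

Off $R_F$, the functions $u$ and $S_aF-F=\abs{u}-\abs{u-a}$ are locally constant. Almost everywhere on $R_F$ we have $H_F'=0$, whence
\[
F'=-\sgn(u)\,u',\qquad (S_aF)'=-\sgn(u-a)\,u'.
\]
The two signs agree where $u\notin I_a$, and they are opposite where $u$ is interior to $I_a$. Moreover, $u'=0$ a.e.\ on $\{u=0\}\cup\{u=a\}$. This proves \ref{it:Sign}. It also shows that $\abs{F'}\chi_{R_F}=u'$ a.e., so
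\begin{equation}\label{eq:Density}
\abs{F'}\chi_{E}=\chi_{I_a}(u)\,u'\quad\text{a.e.}
\end{equation}
The first identity in \ref{it:Mass} follows from \eqref{eq:Density} and \eqref{eq:Change}. In particular, $(S_aF)'-F'$ is integrable. Its primitive $\abs{u}-\abs{u-a}$ equals $-a$ near $0$ and $a$ near $1$, which gives the second identity.

To prove \ref{it:Stable}, we may assume that $\delta:=\int_0^1\abs{F'-G'}$ is finite. Write $v=u_G$ and $D=E(G,a)$. By Lemma~\ref{lem:Clock}, if $\chi_{I_a}(u(x))\ne\chi_{I_a}(v(x))$ then $u(x)$ belongs to the set $B=[-\delta,\delta]\cup[a-\delta,a+\delta]$. Using \eqref{eq:Density} for both paths, and then \eqref{eq:Change} and Lemma~\ref{lem:Clock}, we get
\[
\int_0^1\bigl\lvert\,\abs{F'}\chi_E-\abs{G'}\chi_D\bigr\rvert
\le\int_0^1\chi_B(u)\,u'+\int_0^1\abs{u'-v'}\le6\delta .
\]
It remains to integrate the inequality
\[
\abs{F'}\chi_{E\triangle D}\le\bigl\lvert\,\abs{F'}\chi_E-\abs{G'}\chi_D\bigr\rvert+\abs{F'-G'}.\qedhere
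\]
\end{proof}

\section{Uniform homeomorphisms between \texorpdfstring{$L_p$ and $L_p\oplus L_1$}{Lp and Lp+L1}}\label{sect:Absorption}\noindent
Homogeneity plays no role in the construction, so we work in a wider class of spaces. A \emph{gauge} will be a subadditive increasing homeomorphism $\varphi$ of $[0,\infty)$ onto itself. The Orlicz space $L_\varphi$ consists of all classes of measurable functions $f$ on $(0,1)$ such that $\varphi(\abs{f})$ is integrable. It is separable and complete for the metric
\[
d_\varphi(f,g)=\int_0^1\varphi(\abs{f-g}).
\]
The gauge $\varphi(t)=t^p$, $0<p<1$, gives $(L_p,d_p)$. Statements involving $\approx$ will always refer to these metrics.

\begin{proposition}\label{prop:Flow}
Let $\varphi$ be a gauge. There are a $1$-Lipschitz function $\theta\colon L_\varphi\to\RR$ and maps $\tau_a\colon L_\varphi\to L_\varphi$, $a\in\RR$, such that for all $f$, $g\in L_\varphi$ and $a$, $b\in\RR$,
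\begin{enumerate}[label=(F.\arabic*),leftmargin=*]
\item\label{it:F1} $\tau_0=\Id$ and $\tau_b\circ\tau_a=\tau_{a+b}$,
\item\label{it:F2} $\theta(\tau_af)=\theta(f)+a$, and
\item\label{it:F3} $d_\varphi(\tau_af,\tau_bg)\le29\,d_\varphi(f,g)+2\abs{a-b}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the odd homeomorphism $\sigma(t)=\sgn(t)\varphi(\abs{t})$ of $\RR$. We have
\begin{equation}\label{eq:Sigma}
\abs{\sigma(s)-\sigma(t)}\le2\varphi(\abs{s-t}),\qquad s,t\in\RR .
\end{equation}
Indeed, if $st\ge0$ this follows from subadditivity, and if $st<0$ it follows from $\max\{\abs{s},\abs{t}\}\le\abs{s-t}$.

Let $W(x)=\log(x(1-x))$, and define $w=\sigma^{-1}\circ W'$. The affine space $\Mt=w+L_\varphi$, equipped with $d_\varphi$, is isometric to $L_\varphi$. So it suffices to construct $\theta$ and $\tau_a$ on $\Mt$.

Let $f\in\Mt$. By \eqref{eq:Sigma}, $\sigma\circ f-W'$ is integrable. Hence every primitive of $\sigma\circ f$ differs from $W$ by a bounded function, and exactly one of these primitives belongs to $\Pt$. Call it $F_f$. Since $\sigma$ is injective, $F_f$ determines $f$. Again by \eqref{eq:Sigma},
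\begin{equation}\label{eq:PathLip}
\int_0^1\abs{F_f'-F_g'}\le2\,d_\varphi(f,g),\qquad f,g\in\Mt .
\end{equation}
We set
\[
\theta(f)=\frac12\int_0^1(F_f'-W'),\qquad \tau_af=\bigl(1-2\chi_{E(F_f,a)}\bigr)f .
\]
The function $\theta$ is $1$-Lipschitz by \eqref{eq:PathLip}. As $\varphi(2\abs{f})\le2\varphi(\abs{f})=2\lvert F_f'\rvert$, Proposition~\ref{prop:Reflection}\ref{it:Mass} yields
\begin{equation}\label{eq:Speed}
d_\varphi(\tau_af,f)=\int_{E(F_f,a)}\varphi(2\abs{f})\le2\abs{a}.
\end{equation}
In particular, $\tau_af\in\Mt$. Because $\sigma$ is odd, Proposition~\ref{prop:Reflection}\ref{it:Sign} shows that $S_aF_f$ is a primitive of $\sigma\circ\tau_af$. It lies in $\Pt$, so
\[
F_{\tau_af}=S_aF_f .
\]
Now \ref{it:F1} follows from Proposition~\ref{prop:Reflection}\ref{it:Group}, and \ref{it:F2} follows from Proposition~\ref{prop:Reflection}\ref{it:Mass}.

Finally, put $E=E(F_f,a)$ and $D=E(F_g,a)$. Then
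\[
\tau_af-\tau_ag=(1-2\chi_D)(f-g)+2(\chi_D-\chi_E)f .
\]
By subadditivity, Proposition~\ref{prop:Reflection}\ref{it:Stable} and \eqref{eq:PathLip},
\[
d_\varphi(\tau_af,\tau_ag)\le d_\varphi(f,g)+2\int_{E\triangle D}\abs{F_f'}\le29\,d_\varphi(f,g).
\]
Also, $d_\varphi(\tau_ag,\tau_bg)\le2\abs{a-b}$ by \ref{it:F1} and \eqref{eq:Speed}. These two estimates give \ref{it:F3}.
\end{proof}

\begin{lemma}\label{lem:Line}
For every gauge $\varphi$ there is a closed subset $\Nt$ of $L_\varphi$ such that $L_\varphi\approx\Nt\times\RR$.
\end{lemma}

\begin{proof}
Take $\Nt=\theta^{-1}(0)$. By \ref{it:F1} and \ref{it:F2}, the maps
\[
f\mapsto\bigl(\tau_{-\theta(f)}f,\,\theta(f)\bigr)\quad\text{and}\quad(g,a)\mapsto\tau_ag
\]
are mutually inverse bijections between $L_\varphi$ and $\Nt\times\RR$. By \ref{it:F3}, the first is $32$-Lipschitz and the second is $29$-Lipschitz.
\end{proof}

The set $\Nt$ is not a linear space, but we do not need to identify it. It disappears once we enlarge the space and apply Pe{\l}czy\'nski's decomposition method \cite{Pelczynski}.

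\begin{theorem}\label{thm:Absorption}
Let $\varphi$ be a gauge, and let $\YY$ be a Banach space isomorphic to a complemented subspace of $L_1$. Then $L_\varphi\approx L_\varphi\times\YY$.
\end{theorem}

\begin{proof}
By Fubini's theorem, $L_1(L_\varphi)$ is isometric to the Orlicz space with gauge $\varphi$ over the unit square. The square and the interval are isomorphic as measure spaces, so $L_1(L_\varphi)$ is isometric to $L_\varphi$. Hence, by Lemma~\ref{lem:Line} and \eqref{eq:Functor},
\begin{equation}\label{eq:Factor}
L_\varphi\approx L_1(\Nt)\times L_1 .
\end{equation}

Write $L_1\simeq\YY\oplus\YY_0$, where $\simeq$ denotes linear isomorphism. Since $L_1\simeq\ell_1(L_1)$,
\[
L_1\simeq\ell_1(\YY)\oplus\ell_1(\YY_0)\simeq\ell_1(\YY)\oplus\ell_1(\YY_0)\oplus\YY\simeq L_1\oplus\YY .
\]
Using \eqref{eq:Factor} twice, we obtain
\[
L_\varphi\approx L_1(\Nt)\times L_1\approx L_1(\Nt)\times L_1\times\YY\approx L_\varphi\times\YY .\qedhere
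\]
\end{proof}

The answer to Question~\ref{qt:Unique} follows.

\begin{theorem}\label{thm:Main}
Let $0<p<1$. Then $L_p$ is uniformly homeomorphic to $L_p\oplus\YY$ for every complemented subspace $\YY$ of $L_1$. In particular, the separable $p$-Banach spaces $L_p$, $L_p\oplus\RR^n$ for $n\in\NN$, $L_p\oplus\ell_1$ and $L_p\oplus L_1$ are uniformly homeomorphic, and no two of them are isomorphic.
\end{theorem}

\begin{proof}
The metric of $L_p\times\YY$ is translation invariant and induces the topology of $L_p\oplus\YY$. It therefore induces the uniformity of this space, and the first assertion follows from Theorem~\ref{thm:Absorption}. It applies to $\RR^n$, $\ell_1$ and $L_1$.

By Day's theorem \cite{Day}, $L_p^*=\{0\}$. Thus $L_p\oplus\{0\}$ is the intersection of the kernels of all continuous linear functionals on $L_p\oplus\YY$. An isomorphism from $L_p\oplus\YY$ onto $L_p\oplus\YY'$, where $\YY$ and $\YY'$ are Banach spaces, must map this subspace onto its counterpart. It then induces an isomorphism between the quotients $\YY$ and $\YY'$. The spaces $\{0\}$, $\RR^n$, $\ell_1$ and $L_1$ are mutually nonisomorphic.
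\end{proof}

Other enlargements of $L_p$ absorb other Banach spaces.

\begin{corollary}\label{cor:Mixed}
Let $0<p<1$ and $p\le q<\infty$. Then $L_q(L_p)$ is uniformly homeomorphic, but not isomorphic, to $L_q(L_p)\oplus L_{q/p}$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:Absorption} there is a bi-Lipschitz bijection $(\Phi,\Psi)\colon L_p\to L_p\times\RR$. After a translation, it maps $0$ to $(0,0)$. Raising distances to the power $q/p$, we see that $\norm{f-g}_p^q$ is equivalent to
\[
\norm{\Phi(f)-\Phi(g)}_p^q+\abs{\Psi(f)-\Psi(g)}^{q/p},
\]
with constants independent of $f$, $g\in L_p$. Upon integration, this shows that pointwise composition with $(\Phi,\Psi)$ is the required uniform homeomorphism. The closed span of the subspaces $\{\chi_Af\colon f\in L_p\}$, with $A\subset(0,1)$ measurable, is all of $L_q(L_p)$. So $L_q(L_p)$ has trivial dual, whereas $L_{q/p}$ is a nonzero Banach space.
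\end{proof}

\begin{remark}\label{rmk:Limits}
Given $f$, $g\in L_p$ and $n\in\NN$, we can split $(0,1)$ into $n$ intervals on which $\abs{f-g}^p$ has the same integral. Hence there is a chain $f=f_0,f_1,\dots,f_n=g$ with
\begin{equation}\label{eq:Chain}
d_p(f_{i-1},f_i)=d_p(f,g)/n,\qquad i=1,\dots,n.
\end{equation}
For $p<1$, the sum $\sum_i\norm{f_i-f_{i-1}}_p=n^{1-1/p}\norm{f-g}_p$ tends to zero. So every real function on $L_p$ that is Lipschitz for the quasi-norm is constant. It follows that, for $\YY\ne\{0\}$, the homeomorphisms in Theorem~\ref{thm:Main} cannot be chosen Lipschitz for the quasi-norms.
\end{remark}

\section{Banach spaces that are uniform retracts of \texorpdfstring{$L_p$}{Lp}}\label{sect:Retracts}\noindent
We say that a Banach space $\YY$ is a \emph{uniform retract} of $L_p$ if there are uniformly continuous maps $j\colon\YY\to L_p$ and $r\colon L_p\to\YY$ with $r\circ j=\Id_\YY$. This is the case whenever $\YY$ is complemented in a quasi-Banach space uniformly homeomorphic to $L_p$. To answer Question~\ref{qt:Which}, we determine the local structure of all such retracts.

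\subsection{\texorpdfstring{$\SL_1$}{L1}-spaces}
A Banach space $\YY$ is an \emph{$\SL_1$-space} if there is a constant $\lambda$ such that each finite-dimensional subspace of $\YY$ is contained in a subspace that is $\lambda$-isomorphic to some $\ell_1^n$. Finite-dimensional spaces are included. For an operator $T$ between finite-dimensional normed spaces, $\gamma_1(T)$ denotes the infimum of $\norm{A}\norm{B}$ over all linear factorizations $T=BA$ through an $L_1$-space. We need two known results.

\begin{theorem}[see {\cite[Chapter 9]{DJT}} and \cite{LR}]\label{thm:Local}
Let $\YY$ be a Banach space. Suppose there is a constant $C$ such that $\gamma_1(Q|_\EE)\le C$ for every finite-dimensional subspace $\EE\subset\YY$ and every quotient map $Q$ of $\YY$ by a closed subspace of finite codimension. Then $\YY$ is an $\SL_1$-space.
\end{theorem}

Indeed, by the maximality of the ideal of $L_1$-factorable operators, the hypothesis means that the inclusion of $\YY$ into $\YY^{**}$ factors through an $L_1$-space. Then $\YY^*$ is injective, and this property characterizes $\SL_1$-spaces.

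\begin{theorem}[Johnson, Maurey and Schechtman \cite{JMS}]\label{thm:JMS}
Let $T\colon\EE\to\GG$ be a linear map between finite-dimensional normed spaces, and let $\VV$ be a separable Banach space. Suppose that $T=\beta\circ\alpha$ for some Lipschitz maps $\alpha\colon\EE\to\VV$ and $\beta\colon\VV\to\GG$. Then, for every $\lambda>1$, there are linear maps $A\colon\EE\to L_1(\VV)$ and $B\colon L_1(\VV)\to\GG$ with $T=BA$ and $\norm{A}\norm{B}\le\lambda\Lip(\alpha)\Lip(\beta)$.
\end{theorem}

If $\VV$ is any $L_1$-space, then $\alpha(\EE)$ lies in a separable subspace $\VV_0$ that is an $L_1$-space, and $L_1(\VV_0)$ is again an $L_1$-space. In this case, therefore,
\begin{equation}\label{eq:JMS}
\gamma_1(T)\le\Lip(\alpha)\Lip(\beta).
\end{equation}

\subsection{Dyadic expansions with auxiliary variables}
For $t\in\RR$, the step function $v\mapsto\floor{t+v}$ on $(0,1)$ takes the two integer values adjacent to $t$. It does so on intervals whose lengths are the barycentric coordinates of $t$. This is the one-dimensional case of the construction in \cite[Section 4.3]{AA}. The step function is nondecreasing in $t$ and its integral is $t$, so
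\begin{equation}\label{eq:Rounding}
\int_0^1\bigl\lvert\floor{s+v}-\floor{t+v}\bigr\rvert\,dv=\abs{s-t},\qquad s,t\in\RR .
\end{equation}
For $k\in\ZZ$, $t\in\RR$ and $v\in(0,1)$, we define the digit
\[
n_k(t,v)=\floor{2^{-k}t+v}-2\floor{2^{-k-1}t+v}.
\]
Note that $n_k(0,v)=0$. Given $0<p<1$, put
\[
C_p=\frac{2}{1-2^{-p}}+\frac{2}{1-2^{p-1}} .
\]

\begin{lemma}\label{lem:Digits}
Let $0<p<1$ and $s$, $t\in\RR$. Then $\lim_m\sum_{k=-m}^{m-1}2^kn_k(t,v)=t$ for every $v\in(0,1)$, and
\[
\sum_{k\in\ZZ}2^{kp}\int_0^1\abs{n_k(s,v)-n_k(t,v)}\,dv\le C_p\abs{s-t}^p .
\]
\end{lemma}

\begin{proof}
The first sum telescopes to $2^{-m}\floor{2^mt+v}-2^m\floor{2^{-m}t+v}$. Its first term tends to $t$. Its second term vanishes for large $m$, because $0<v<1$.

The integer $n_k(t,v)$ lies strictly between $-1-v$ and $2-v$, so it belongs to $\{-1,0,1\}$. Together with \eqref{eq:Rounding}, this gives
\[
\int_0^1\abs{n_k(s,v)-n_k(t,v)}\,dv\le2\min\{1,2^{-k}\abs{s-t}\}.
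\]
Multiply by $2^{kp}$, and sum separately over the indices with $2^k\le\abs{s-t}$ and those with $2^k>\abs{s-t}$. The two geometric series yield the two terms of $C_p$.
\end{proof}

For finitely many simple functions, the auxiliary variables can be found inside $(0,1)$ itself.

\begin{proposition}\label{prop:Factorization}
Let $0<p<1$, and let $A\subset L_p$ be a finite set of simple functions with $0\in A$. There are an $L_1$-space $\VV$, a $C_p$-Lipschitz map $\alpha\colon(A,d_p)\to\VV$ and a $1$-Lipschitz map $\beta\colon\VV\to(L_p,d_p)$ such that $\alpha(0)=0$ and $\beta(\alpha(f))=f$ for all $f\in A$.
\end{proposition}

\begin{proof}
Up to a null set, partition $(0,1)$ into finitely many sets of positive measure on which all members of $A$ are constant. Each piece, with its normalized measure, is isomorphic to the unit square. So there are measurable functions $\xi$, $\eta\colon(0,1)\to(0,1)$ such that, on each piece, $(\xi,\eta)$ is uniformly distributed on the square. Let $\Sigma$ be the $\sigma$-algebra generated by the partition and $\xi$. Then $\xi$ is independent of the partition, and $\eta$ is independent of $\Sigma$.

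Let $\VV$ be the $\ell_1$-sum, indexed by $\ZZ$, of copies of $L_1(\Sigma)$. Define
\[
\alpha(f)=\bigl(2^{kp}\,n_k(f,\xi)\bigr)_{k\in\ZZ},\qquad f\in A .
\]
Applying Lemma~\ref{lem:Digits} on each piece, we see that $\alpha$ maps $A$ into $\VV$ and is $C_p$-Lipschitz. Clearly $\alpha(0)=0$.

For $k\in\ZZ$ and $g\in L_1(\Sigma)$, put $\beta_k(g)=2^k\floor{2^{-kp}g+\eta}$. Every integer $n$ satisfies $\abs{n}^p\le\abs{n}$. Hence, by \eqref{eq:Rounding} and the independence of $\eta$ and $\Sigma$,
\[
d_p(\beta_k(g),\beta_k(h))\le2^{kp}\int_0^1\abs{\floor{2^{-kp}g+\eta}-\floor{2^{-kp}h+\eta}}=\norm{g-h}_1
\]
for all $g$, $h\in L_1(\Sigma)$. As $\beta_k(0)=0$, the series
\[
\beta\bigl((g_k)_{k\in\ZZ}\bigr)=\sum_{k\in\ZZ}\beta_k(g_k)
\]
converges in $L_p$ and defines a $1$-Lipschitz map on $\VV$. The digits are integers and $0<\eta<1$. So, by Lemma~\ref{lem:Digits},
\[
\beta(\alpha(f))=\sum_{k\in\ZZ}2^kn_k(f,\xi)=f,\qquad f\in A.\qedhere
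\]
\end{proof}

\subsection{The answer to Question~\ref{qt:Which}}
What remains is to pass from uniformly continuous maps to Lipschitz maps, which we do by rescaling.

\begin{theorem}\label{thm:Retract}
Let $0<p<1$. Every Banach space $\YY$ that is a uniform retract of $L_p$ is an $\SL_1$-space. In particular, this holds if $L_p\oplus\YY$ is uniformly homeomorphic to $L_p$.
\end{theorem}

\begin{proof}
Let $j\colon\YY\to L_p$ and $r\colon L_p\to\YY$ be uniformly continuous maps with $r\circ j=\Id_\YY$. After a translation in $L_p$, we may assume that $j(0)=0$, and then $r(0)=0$. Subdividing segments in $\YY$, and using the chains \eqref{eq:Chain} in $L_p$, we find a constant $K$ such that
\begin{align}
d_p(j(x),j(y))&\le K(\norm{x-y}+1),&& x,y\in\YY,\label{eq:j}\\
\norm{r(f)-r(g)}&\le K(d_p(f,g)+1),&& f,g\in L_p.\label{eq:r}
\end{align}
For each $x\ne0$, replace $j(x)$ with a simple function at distance at most $1$ from it. After enlarging $K$, we still have \eqref{eq:j} and \eqref{eq:r}, and
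\begin{equation}\label{eq:rj}
\norm{r(j(x))-x}\le K,\qquad x\in\YY .
\end{equation}

Fix a finite-dimensional subspace $\EE\subset\YY$ and a quotient map $Q\colon\YY\to\GG$ onto a finite-dimensional space. Let $\mathcal I$ be the set of pairs $i=(A,m)$, where $A$ is a finite subset of $\EE$ containing $0$ and $m\in\NN$. It is directed by inclusion in the first coordinate and the usual order in the second. Let $\Ut$ be an ultrafilter on $\mathcal I$ containing all tails.

For $i=(A,m)$, apply Proposition~\ref{prop:Factorization} to the set $j(mA)$, and call the resulting space and maps $\VV_i$, $\alpha_i$ and $\beta_i$. Define $a_i\colon\EE\to\VV_i$ and $b_i\colon\VV_i\to\GG$ by
\[
a_i(x)=\begin{cases}m^{-1}\alpha_i(j(mx))&\text{if }x\in A,\\0&\text{otherwise,}\end{cases}
\qquad b_i(v)=m^{-1}Q\bigl(r(\beta_i(mv))\bigr).
\]
Both maps vanish at $0$. For $x$, $y\in A$ and $v$, $w\in\VV_i$, the estimates \eqref{eq:j}, \eqref{eq:r} and \eqref{eq:rj} give
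\begin{align*}
\norm{a_i(x)-a_i(y)}&\le C_pK(\norm{x-y}+1/m),\\
\norm{b_i(v)-b_i(w)}&\le K(\norm{v-w}+1/m),\\
\norm{b_i(a_i(x))-Q(x)}&\le K/m .
\end{align*}

The ultraproduct $\VV=(\VV_i)_\Ut$ is an $L_1$-space (see \cite{Heinrich}). Since $\GG$ is finite-dimensional, the above inequalities show that the formulas
\[
\alpha(x)=(a_i(x))_\Ut,\qquad\beta\bigl((v_i)_\Ut\bigr)=\lim_\Ut b_i(v_i)
\]
define maps $\alpha\colon\EE\to\VV$ and $\beta\colon\VV\to\GG$ with $\Lip(\alpha)\le C_pK$, $\Lip(\beta)\le K$ and $\beta\circ\alpha=Q|_\EE$. By \eqref{eq:JMS}, $\gamma_1(Q|_\EE)\le C_pK^2$. This bound depends neither on $\EE$ nor on $Q$, so Theorem~\ref{thm:Local} applies.
\end{proof}

\begin{remark}
An infinite-dimensional $\SL_1$-space contains uniformly isomorphic copies of the spaces $\ell_1^n$, so it cannot be a Hilbert space. Hence $L_p\oplus\ell_2$ is not uniformly homeomorphic to $L_p$. By contrast, Corollary~\ref{cor:Mixed} shows that $L_{2p}(L_p)$, whose dual is also trivial, does absorb $\ell_2$. We do not know whether $L_p$ absorbs every separable $\SL_1$-space.
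\end{remark}

\end{document}
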